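\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\title[Linear volume growth and the heat kernel]{A heat kernel proof of rigidity for $\textmd{RCD}(0,N)$ spaces with linear volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\MCP}{\mathrm{MCP}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lip}{lip}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
X.-T. Huang proved two theorems about a noncompact $\RCD(0,N)$ space with linear volume growth: the level sets of a Busemann function have at most linear diameter growth, and the end of the space is a half-cylinder if the volume growth is strongly minimal.
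We give short proofs of both.
The first uses only the measure contraction property, with no non-branching assumption.
For the second, the log-Harnack inequality compares the heat kernels at two points of a Busemann ray, and Varadhan's formula turns this comparison into the Pythagorean identity.
Disintegration along rays, second order calculus and the splitting theorem are not used.
\end{abstract}

\maketitle

\section{Introduction}

Busemann functions have been a basic tool for open manifolds of nonnegative Ricci curvature since the splitting theorem of Cheeger and Gromoll \cite{CG71}.
The volume of such a manifold grows at least linearly, and Sormani \cite{Sor98,Sor00} used Busemann functions to describe the manifolds whose growth is exactly linear.

Lower Ricci bounds also make sense on metric measure spaces.
The $\CD(K,N)$ condition is due to Lott and Villani \cite{LV09} and Sturm \cite{St06}, and the weaker $\MCP(K,N)$ condition to Ohta \cite{Oh07} and Sturm \cite{St06}.
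The infinitesimally Hilbertian $\CD(K,N)$ spaces are called $\RCD(K,N)$ spaces, and Gigli \cite{Gig13,Gig14} proved the splitting theorem for $\RCD(0,N)$ spaces.
In \cite{H16}, Huang extended two of Sormani's theorems to this class.
The aim of this paper is to prove Huang's theorems in a simpler way.

Throughout, $(X,d,m)$ is noncompact, $N\in[1,\infty)$, $\gamma$ is a geodesic ray starting at $p$, and
$b(x)=\lim_{t\to\infty}(t-d(x,\gamma_t))$ is its Busemann function.
The space has \emph{minimal volume growth} if
\begin{equation}\label{min-vol}
V_0:=\limsup_{R\to\infty}\frac{m(B_p(R))}{R}<\infty.
\end{equation}

\begin{thm}\label{thmA}
Let $(X,d,m)$ be a noncompact $\MCP(0,N)$ space, for instance an $\RCD(0,N)$ space, which satisfies \eqref{min-vol}.
Then $b^{-1}(I)$ is compact for every compact interval $I$, and $d(p,x)/b(x)\to1$ as $b(x)\to+\infty$.
In particular, the level sets of $b$ are compact and
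\[
\limsup_{R\to+\infty}\frac{\diam(b^{-1}(R))}{R}\leq2.
\]
\end{thm}

The last assertion is Theorem 1.2 of \cite{H16} for $\RCD(0,N)$ spaces, and Theorem 1.3 of \cite{H16} for non-branching $\MCP(0,N)$ spaces.
We keep the idea of \cite{Sor98,H16}: the rays issuing from a large compact set carry almost all the volume, so there is no room for a large ball away from them.
The volume monotonicity behind this is obtained in \cite{H16} by disintegrating $m$ along rays.
We replace the disintegration by one inequality for compact sets (Lemma \ref{lem-push}), for which it does not matter whether rays branch or merge.

For the second theorem, let $K\subset b^{-1}((-\infty,r_0])$ be compact, and let $\Xi(K)$ be the set of points $y$ such that $|b(y)-b(x)|=d(x,y)$ for some $x\in K$.
As in Definition 5.1 of \cite{H16}, the space has \emph{strongly minimal volume growth} if, for some such $r_0$ and $K$,
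\begin{equation}\label{str-min-vol}
\lim_{R\to\infty}\frac{m(B_p(R))}{R}
=\lim_{h\downarrow0}\frac{m\bigl(\Xi(K)\cap b^{-1}([r_0,r_0+h])\bigr)}{h}<\infty.
\end{equation}
The right hand side is denoted by $m_{-1}(\Xi_{r_0}(K))$ in \cite{H16}.

\begin{thm}[Huang, Theorem 1.4 in \cite{H16}]\label{thmB}
Let $(X,d,m)$ be a noncompact $\RCD(0,N)$ space which satisfies \eqref{str-min-vol}.
Then $X$ has exactly one end, and there are a compact connected metric measure space $(Z,d',m')$ and a measure preserving, locally isometric homeomorphism
\[
\Phi:(Z\times(r_0,\infty),\,d'\times d_{\mathrm{Eucl}},\,m'\otimes\mathcal{L}^1)\to(b^{-1}((r_0,\infty)),d,m).
\]
For $r_1=r_0+\frac12\diam(Z,d')$, the map $\Phi$ restricts to an isomorphism from $Z\times(r_1,\infty)$ onto $b^{-1}((r_1,\infty))$.
Moreover:
\begin{enumerate}
\item if $Z$ is a point, then $m'(Z)=m(b^{-1}([r_0,r_0+1]))$ and $(X,d)$ is isometric to a closed half-line;
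\item if $Z$ is not a point, then $N\geq2$ and $(Z,d',m')$ is an $\RCD(0,N-1)$ space.
\end{enumerate}
\end{thm}

The proof in \cite{H16} adapts the `volume cone implies metric cone' argument of De Philippis and Gigli \cite{DG16}.
One constructs the gradient flow of $b$ almost everywhere, shows that it preserves the Dirichlet energy, computes the Hessian of $b$, differentiates vector fields along a second flow, and identifies the Sobolev spaces of the end with those of a product.
Later splitting results of this type include Ketterer's theorem for mean convex domains \cite[Theorem 1.4]{Ket21}, which rests on the methods of \cite{KKL23}, and the general principle of Gigli and Marconi \cite{GM23}.
They also pass through Hessians and flows.

Our argument shares with these its first step: $b$ is harmonic on $\{b>r_0\}$.
From there we go directly to distances.
On the real line, the heat kernel satisfies the Cameron--Martin identity
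\[
H_t(x+a,z)=e^{\lambda(z-x)-\lambda^2t}H_t(x,z),\qquad\lambda=\frac{a}{2t},
\]
which gives the equality case of Wang's log-Harnack inequality \cite{W10}.
We show that this inequality forces the same identity for two points on a Busemann ray, up to an error which is exponentially small as $t\downarrow0$.
Taking logarithms and letting $t\downarrow0$ gives the Pythagorean identity (Proposition \ref{prop-key}).
This holds pointwise, so there are no representatives to choose.
It leads to an explicit formula for the distance, \eqref{dist}, from which the value of $r_1$ can be read off.

Some of the other ingredients have precedents.
The heat flow of a Busemann function is used in \cite{Gig13}, there in order to prove invariance of the Dirichlet energy.
Recovering distances from the heat kernel goes back to Varadhan \cite{V67}; see \cite{CT22} for another rigidity theorem based on the heat kernel.
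The two short arguments which settle (1) and (2), once the product structure is known, are due to Huang \cite{H16} and Gigli \cite{Gig13} respectively, and we include them.
Huang \cite{H17} later improved the constant $2$ in Theorem \ref{thmA} to $0$ for $\RCD(0,N)$ spaces; that result is not reproved here.

\section{Preliminaries}

All metric measure spaces $(X,d,m)$ under a curvature condition are complete, separable and geodesic, and $m$ is a Radon measure with full support which is finite on bounded sets.
We write $B_x(r)$ for the open ball.
An isomorphism is a measure preserving bijective isometry.
This section lists the results that we quote.

\subsection{Measure contraction}

For a compact set $A$, a point $o$ and $\theta\in[0,1)$, let $A_{o,\theta}$ be the set of points $y$ such that
$d(x,y)=\theta d(x,o)$ and $d(y,o)=(1-\theta)d(x,o)$ for some $x\in A$.
An $\MCP(0,N)$ space is proper and satisfies
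\begin{gather}
m(A_{o,\theta})\geq(1-\theta)^Nm(A),\label{MCP}\\
m(B_x(r))\geq(r/R)^Nm(B_x(R))\qquad(0<r\leq R),\label{BG}
\end{gather}
see \cite{Oh07}.
Every $\RCD(0,N)$ space is an $\MCP(0,N)$ space, see \cite{GRS16}.

\subsection{Calculus}

Let $\lip(f)$ denote the pointwise Lipschitz constant of $f$.
The Cheeger energy is the lower semicontinuous relaxation in $L^2$ of $f\mapsto\frac12\int\lip(f)^2dm$, and the space is infinitesimally Hilbertian if this energy is a quadratic form.
Its domain is $W^{1,2}(X)$, and $|\nabla f|$ denotes the minimal weak upper gradient.

On an $\RCD(0,N)$ space, $|\nabla f|^2=\langle\nabla f,\nabla f\rangle$ for a symmetric bilinear pairing which is local and obeys the chain and Leibniz rules, and compactly supported Lipschitz functions are dense in $W^{1,2}(X)$, see \cite{AGS14,Gig15}.
For locally Lipschitz $f$ we have $|\nabla f|=\lip(f)$ $m$-a.e., by \cite{C99}, doubling and the Poincar\'e inequality \cite{Ra12}.
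The Laplacian comparison theorem has the following consequence.

\begin{prop}[Proposition 5.19 in \cite{Gig15}]\label{subharmonic}
For a Busemann function $b$ on an $\RCD(0,N)$ space there is a nonnegative Radon measure $\mathbf{\Delta}b$ such that
$\int f\,d\mathbf{\Delta}b=-\int\langle\nabla f,\nabla b\rangle dm$ for all compactly supported Lipschitz functions $f$.
\end{prop}

\subsection{The heat kernel}

On an $\RCD(0,N)$ space the heat flow $h_t=e^{t\Delta}$ is given by $h_tf(x)=\int f(z)H_t(x,z)\,dm(z)$.
The kernel $H_t$ is continuous and symmetric, $\int H_t(x,\cdot)\,dm=1$, and $h_tf$ is continuous for bounded Borel $f$ and $t>0$.
By Theorem 1.1 in \cite{JLZ16}, for each $\epsilon\in(0,1]$ there is $C_\epsilon$ such that
\begin{equation}\label{gauss}
C_\epsilon^{-1}e^{-\frac{d(x,z)^2}{(4-\epsilon)t}}\leq m(B_x(\sqrt t))\,H_t(x,z)\leq C_\epsilon e^{-\frac{d(x,z)^2}{(4+\epsilon)t}}.
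\end{equation}
Summing over annuli of width $\sqrt s$ and using \eqref{BG}, we get
\begin{equation}\label{moment}
\sup_{0<s\leq t}\int e^{c\,d(x,z)}H_s(x,z)\,dm(z)<\infty\qquad(c,t>0).
\end{equation}
Thus $h_tf(x)$ is defined for $f$ of at most exponential growth.
Since $t\log m(B_x(\sqrt t))\to0$ by \eqref{BG}, the bounds \eqref{gauss} also give Varadhan's formula: for each $x$,
\begin{equation}\label{varadhan}
\lim_{t\downarrow0}\,-4t\log H_t(x,\cdot)=d(x,\cdot)^2\qquad\text{uniformly on bounded sets}.
\end{equation}

The log-Harnack inequality (Lemma 4.6 in \cite{AGS15}; see also Proposition 4.1 in \cite{Li16}) states that
\[
h_t(\log f)(y)\leq\log h_tf(x)+\frac{d(x,y)^2}{4t}
\]
for all $x,y\in X$, $t>0$ and positive Borel $f$ with $\log f$ bounded.
Apply it to $H_t(y,\cdot)/H_t(x,\cdot)$ truncated between $1/n$ and $n$, for which $h_tf(x)\leq1+1/n$.
The logarithm of this quotient grows at most quadratically by \eqref{gauss}, so dominated convergence gives
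\begin{equation}\label{entropy}
\int H_t(y,\cdot)\log\frac{H_t(y,\cdot)}{H_t(x,\cdot)}\,dm\leq\frac{d(x,y)^2}{4t}.
\end{equation}

\subsection{Optimal transport}

An optimal geodesic plan is a probability measure $\pi$ on constant speed geodesics $\eta:[0,1]\to X$ such that the law of $(\eta_0,\eta_1)$ is an optimal coupling for the cost $d^2$.
Let $\mu_t$ be the law of $\eta_t$, and $\rho_t$ the density of its absolutely continuous part.
The $\CD(0,N)$ condition asks that any two absolutely continuous probability measures with bounded support be joined by such a plan with
\[
\int\rho_t^{1-\frac1{N'}}dm\geq(1-t)\int\rho_0^{1-\frac1{N'}}dm+t\int\rho_1^{1-\frac1{N'}}dm
\]
for all $t\in[0,1]$ and $N'\geq N$, where $0^0=0$.
The next result is needed only in Section \ref{sec-end}.

\begin{thm}[Theorem 1.1 and Proposition 3.1 in \cite{GRS16}]\label{GRS}
Let $\mu_0\ll m$ and $\mu_1$ be probability measures with bounded support on an $\RCD(0,N)$ space.
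They are joined by a unique optimal geodesic plan $\pi$, and it is induced by a map.
If also $\mu_1\ll m$, then for each $t\in[0,1]$ we have $\mu_t\ll m$ and
\[
\rho_t(\eta_t)^{-\frac1N}\geq(1-t)\rho_0(\eta_0)^{-\frac1N}+t\rho_1(\eta_1)^{-\frac1N}\qquad\text{for $\pi$-a.e. }\eta.
\]
\end{thm}

\section{Busemann function and volume comparison}\label{sec3}

In this section and the next, $X$ is a noncompact $\MCP(0,N)$ space.
The $1$-Lipschitz functions $b_n=n-d(\cdot,\gamma_n)$ increase to $b$, uniformly on compact sets.
We write $\Omega_I=b^{-1}(I)$, and
\[
x\preceq y\quad\text{if}\quad b(y)-b(x)=d(x,y).
\]
A \emph{$b$-ray} is a $1$-Lipschitz curve $\sigma$, defined on an interval unbounded above, such that $b(\sigma_s)=s$.
As $b$ is $1$-Lipschitz, it satisfies $d(\sigma_s,\sigma_r)=r-s$ and $\sigma_s\preceq\sigma_r$ for $s\leq r$.
The first lemma is classical.

\begin{lem}\label{lem-rays}
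Every point $x$ is the initial point of a $b$-ray, which can be chosen to pass through any given $y\succeq x$.
Each set $\{b>s\}$ is path-connected.
\end{lem}

\begin{proof}
The function $b_n$ increases at unit rate along a unit speed geodesic from $x$ to $\gamma_n$.
A subsequence of these geodesics converges to a ray along which $b$ increases at unit rate.
If $x\preceq y$, follow a geodesic from $x$ to $y$ by a $b$-ray from $y$.
If $b(x)>s$, then $b_n(x)>s$ for large $n$, so $b\geq b_n>s$ along the geodesic from $x$ to $\gamma_n$.
This joins $x$ to the tail of $\gamma$ inside $\{b>s\}$.
\end{proof}

For compact $A\subset X$ and $t\geq0$, define the compact set
\[
A^t=\{y\in X\mid x\preceq y\text{ and }d(x,y)=t\text{ for some }x\in A\}.
\]

\begin{lem}\label{lem-push}
$m(A^t)\geq m(A)$.
\end{lem}

\begin{proof}
For $n>t$ let $A_n=A_{\gamma_n,t/n}$, so that $m(A_n)\geq(1-t/n)^Nm(A)$ by \eqref{MCP}.
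Given $y_n\in A_n$, there are $x_n\in A$ with
\[
b_n(y_n)-b_n(x_n)=d(x_n,y_n)=\tfrac tn\,d(x_n,\gamma_n)\to t.
\]
Hence $(y_n)$ is bounded and all its limit points lie in $A^t$.
So every open neighbourhood of $A^t$ contains $A_n$ for large $n$, and the claim follows from the outer regularity of $m$.
\end{proof}

\begin{cor}\label{cor-slab}
Assume \eqref{min-vol}. For every bounded interval $I$ of length $|I|$ and every $t\geq0$,
\[
m(\Omega_I)\leq m(\Omega_{I+t})\leq V_0|I|.
\]
\end{cor}

\begin{proof}
Let $A\subset\Omega_I$ be compact.
Then $A^t\subset\Omega_{I+t}$, so $m(A)\leq m(\Omega_{I+t})$.
For $h>|I|$, the sets $A^h,A^{2h},\dots,A^{nh}$ are disjoint and lie in $B_p(nh+C)$, with $C$ independent of $n$.
Thus $n\,m(A)\leq m(B_p(nh+C))$, and $m(A)\leq V_0h$.
Take the supremum over $A$ and let $h\downarrow|I|$.
The resulting upper bound holds for every interval, in particular for $I+t$.
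\end{proof}

\section{Spaces with minimal volume growth}

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $e=d(p,\cdot)-b$.
This function is nonnegative and $2$-Lipschitz, and $e(y)\leq e(x)$ if $x\preceq y$.
By Corollary \ref{cor-slab}, the measures of the slabs $S_k=\Omega_{[k,k+1)}$ increase to a limit $V_\infty\in(0,V_0]$.

Fix $\delta\in(0,\frac13)$, and choose $\epsilon>0$ with
\begin{equation}\label{eps}
2\delta\epsilon<(\delta/3)^N(V_\infty-\epsilon).
\end{equation}
Take $k_0\in\mathbb{N}$ and a compact set $A\subset S_{k_0}$ with $m(A)\geq V_\infty-\epsilon$.
Let $C=\max_Ae$ and $T=\{e\leq C\}$.
Since $A^{k-k_0}\subset S_k\cap T$, Lemma \ref{lem-push} gives
\begin{equation}\label{tube}
m(S_k\cap T)\geq V_\infty-\epsilon,\qquad m(S_k\setminus T)\leq\epsilon\qquad(k\geq k_0).
\end{equation}

Suppose there are points $x$ with $b(x)$ arbitrarily large and $e(x)>3\delta b(x)$.
Along a $b$-ray from such a point, $e/b$ tends to $0$.
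So there are points $y$ with $R=b(y)$ arbitrarily large and $e(y)=3\delta R$.
On $B_y(\delta R)$ we have $e>\delta R$ and $|b-R|<\delta R$.
For large $R$ this ball therefore misses $T$ and meets at most $2\delta R+2$ slabs, all with $k\geq k_0$.
On the other hand $d(p,y)<2R$, so $B_y(3R)\supset B_p(R)\supset S_k\cap T$ whenever $k+1+C\leq R$.
By \eqref{tube} and \eqref{BG},
\[
(2\delta R+2)\epsilon\geq m(B_y(\delta R))\geq(\delta/3)^N(R-C-k_0-1)(V_\infty-\epsilon).
\]
For large $R$ this contradicts \eqref{eps}.

Hence $b(x)\leq d(p,x)\leq(1+3\delta)b(x)$ once $b(x)$ is large.
As $\delta$ is arbitrary, $d(p,x)/b(x)\to1$, and the diameter bound follows from the triangle inequality.
In particular $b^{-1}(R)$ is bounded for large $R$.
By Lemma \ref{lem-rays}, each point of $\Omega_{[r,R]}$ is within distance $R-r$ of $b^{-1}(R)$, so the closed set $\Omega_{[r,R]}$ is compact.
\end{proof}

\section{Spaces with strongly minimal volume growth}

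From now on $X$ is a noncompact $\RCD(0,N)$ space satisfying \eqref{str-min-vol}.
Both limits in \eqref{str-min-vol} equal $V_0$, which is positive by Corollary \ref{cor-slab}.
Replacing $b$ by $b-r_0$ affects neither the statements of Section \ref{sec3} nor Theorem \ref{thmA}, so we assume $r_0=0$.
Put
\[
U=\{b>0\},\qquad u=\max\{b,0\}.
\]

\subsection{Basic properties of $b$}

\begin{prop}\label{prop-basic}
The following hold:
\begin{enumerate}
\item $m(\Omega_I)=V_0|I|$ for every bounded interval $I\subset[0,\infty)$;
\item the sets $\{b\leq s\}$ are compact, and $X$ has exactly one end;
\item $|\nabla b|=1$ $m$-a.e., and $\mathbf{\Delta}b=0$ on $U$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Corollary \ref{cor-slab}, $m(\Omega_I)\leq V_0|I|$ and level sets are negligible.
Cutting $I$ into $n$ equal pieces, the same corollary gives $m(\Omega_I)\geq n\,m(\Xi(K)\cap\Omega_{[0,|I|/n]})$.
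The right hand side tends to $V_0|I|$ by \eqref{str-min-vol}.

(2) By Theorem \ref{thmA}, for each $\delta>0$ we have $d(p,\cdot)\leq(1+\delta)b+C_\delta$ on $U$.
So (1) gives $m(B_p(R)\cap U)\geq V_0R-o(R)$, and hence $m(B_p(R)\setminus U)=o(R)$.
Suppose there are points $x$ with $b(x)=-R$ and $R$ arbitrarily large.
A $b$-ray from $x$ reaches the compact set $b^{-1}(0)$ after length $R$, so $d(p,x)\leq2R$ for large $R$.
Then $B_x(R)\subset B_p(3R)\setminus U$, whereas
\[
m(B_x(R))\geq3^{-N}m(B_x(3R))\geq3^{-N}m(B_p(R)),
\]
which is not $o(R)$.
Thus $b$ is bounded below, and the sets $\{b\leq s\}$ are compact by Theorem \ref{thmA}.
They exhaust $X$ and have connected complements by Lemma \ref{lem-rays}, so $X$ has one end.

(3) Lemma \ref{lem-rays} gives $\lip(b)\equiv1$, so $|\nabla b|=1$ a.e.
For $\varphi\in C_c^\infty((0,\infty))$, Proposition \ref{subharmonic} and (1) give
\[
\int\varphi(b)\,d\mathbf{\Delta}b=-\int\varphi'(b)\,dm=-V_0\int_0^\infty\varphi'(s)\,ds=0.
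\]
Since $\mathbf{\Delta}b\geq0$, it vanishes on $U$.
\end{proof}

We know nothing about $\mathbf{\Delta}b$ outside $U$ except its sign.
Composing $u$ with an even function removes this part of the Laplacian.

\begin{lem}\label{lem-cosh}
Let $\lambda>0$ and $w=\cosh(\lambda u)$. For all $t>0$, at every point of $X$,
\[
h_tw\leq e^{\lambda^2t}w,\qquad h_t(\log w)\geq\log w.
\]
\end{lem}

\begin{proof}
Let $\varphi\in C_c^\infty(\R)$ be even.
Then $\varphi(u)$ is Lipschitz with compact support, and $\varphi'(u)=0$ outside $U$.
For compactly supported Lipschitz $f$, Proposition \ref{prop-basic}(3) gives
\[
-\int\langle\nabla f,\nabla\varphi(u)\rangle dm=\int f\varphi'(u)\,d\mathbf{\Delta}b+\int_Uf\varphi''(u)\,dm=\int_Uf\varphi''(u)\,dm.
\]
So $\varphi(u)$ is in the domain of the $L^2$ Laplacian, with $\Delta\varphi(u)=1_U\varphi''(u)$.
Consequently
\begin{equation}\label{duhamel}
h_t(\varphi(u))=\varphi(u)+\int_0^th_s\bigl(1_U\varphi''(u)\bigr)\,ds.
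\end{equation}
This holds at every point, because both sides are continuous.

Identity \eqref{duhamel} extends to smooth even $\varphi$ such that $\varphi,\varphi',\varphi''$ grow at most exponentially.
Indeed, apply it to $\varphi(r)\chi(r/n)$, where $\chi\in C_c^\infty(\R)$ is even and equals $1$ near $0$, and use \eqref{moment} and dominated convergence.
For $\varphi(r)=\cosh(\lambda r)$ we obtain $h_tw\leq w+\lambda^2\int_0^th_sw\,ds$, and Gronwall's lemma gives the first inequality.
The convex function $\varphi(r)=\log\cosh(\lambda r)$ gives the second.
\end{proof}

\subsection{The Pythagorean identity}

For $x,z\in U$ put
\[
Q(x,z)=d(x,z)^2-(b(x)-b(z))^2\geq0.
\]
In a cylinder, $Q$ is the squared distance in the cross section, so it does not change when $x$ moves along a $b$-ray.
The next proposition is the main step of the paper.

\begin{prop}\label{prop-key}
Let $x,y,z\in U$ with $x\preceq y$. If
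\begin{equation}\label{range}
Q(x,z)+(b(y)-b(z))^2<4\,b(x)\,d(x,y),
\end{equation}
then $Q(y,z)=Q(x,z)$.
\end{prop}

\begin{proof}
Let $a=d(x,y)=b(y)-b(x)$, which is positive by \eqref{range}.
For $t>0$ put $\lambda=\frac a{2t}$, $w=\cosh(\lambda u)$, and
\[
f_t=H_t(y,\cdot),\qquad g_t=e^{-\lambda^2t}\,\frac{w}{w(x)}\,H_t(x,\cdot).
\]
We have $\int f_t\,dm=1$, and $\int g_t\,dm\leq1$ by Lemma \ref{lem-cosh}.
Since $\log\xi\geq2-2\xi^{-1/2}$ for $\xi>0$, it follows that
\[
\int\bigl(\sqrt{f_t}-\sqrt{g_t}\bigr)^2dm\leq2-2\int\sqrt{f_tg_t}\,dm\leq\int f_t\log\frac{f_t}{g_t}\,dm.
\]
By \eqref{entropy} and the second inequality of Lemma \ref{lem-cosh},
\[
\int f_t\log\frac{f_t}{g_t}\,dm\leq\frac{a^2}{4t}+\lambda^2t+\log w(x)-h_t(\log w)(y)\leq\lambda a+\log\frac{w(x)}{w(y)}.
\]
Now $w(x)/w(y)\leq e^{-\lambda a}(1+e^{-2\lambda b(x)})$.
The terms $\lambda a$ cancel, and we are left with
\begin{equation}\label{hellinger}
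\int\bigl(\sqrt{f_t}-\sqrt{g_t}\bigr)^2dm\leq e^{-ab(x)/t}.
\end{equation}

Let $t\downarrow0$.
By \eqref{varadhan} and $|\log w-\lambda u|\leq\log2$, uniformly on bounded sets,
\[
-4t\log f_t\to d(y,\cdot)^2,\qquad-4t\log g_t\to E:=d(x,\cdot)^2-2a(u-b(x))+a^2.
\]
Note that $E(z)=Q(x,z)+(b(y)-b(z))^2$.
So we know that $E(z)<4ab(x)$, and we must show that $E(z)=d(y,z)^2$.

Suppose not, and fix $c$ with $E(z)<c<4ab(x)$.
Both limits are continuous, so there is a ball $B$ around $z$ on which, for all small $t$, we have $g_t\geq e^{-c/(4t)}$ and $f_t/g_t\notin[\frac14,4]$.
Then $(\sqrt{f_t}-\sqrt{g_t})^2\geq g_t/4$ on $B$, and \eqref{hellinger} gives
\[
\tfrac14\,m(B)\,e^{-c/(4t)}\leq e^{-ab(x)/t}.
\]
This is false for small $t$, since $m(B)>0$ and $c<4ab(x)$.
\end{proof}

\begin{cor}\label{cor-two}
Let $\sigma:J\to U$ and $\tau:J'\to U$ be $b$-rays, and let $c\geq0$.
If $Q(\sigma_s,\tau_r)=c$ at one point $(s,r)$ of
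\[
W_c=\{(s,r)\in J\times J'\mid4sr>c\},
\]
then the same holds at every point of $W_c$.
\end{cor}

\begin{proof}
Let $F(s,r)=Q(\sigma_s,\tau_r)$, and let $O$ be the relatively open subset of $J\times J'$ where $F(s,r)<4sr$.
Given $(s,r)\in O$, take $y=\sigma_{2s+r}$ and $z=\tau_r$.
For $x=\sigma_s$, condition \eqref{range} reads $F(s,r)+4s^2<4s(s+r)$, which is true.
By continuity it holds, with the same $y$ and $z$, for $x=\sigma_{s'}$ with $s'\in J$ near $s$.
Thus $F(\cdot,r)=Q(y,z)$ near $s$.
By symmetry, $F(s,\cdot)$ is constant near $r$.
Hence $F$ is constant on every rectangle contained in $O$, so it is locally constant on $O$.
The set $W_c\cap\{F=c\}$ lies in $O$.
It is therefore both open and closed in $W_c$, which is convex.
\end{proof}

\subsection{The cross section, its distance and its measure}

Let $Z$ be the set of $b$-rays with domain $(0,\infty)$, and define
\[
\Phi:Z\times(0,\infty)\to U,\qquad\Phi(\sigma,s)=\sigma_s.
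\]

\begin{lem}\label{lem-bij}
$\Phi$ is a bijection. If $\sigma\in Z$ and $\sigma_s\preceq y$, then $y$ lies on $\sigma$.
\end{lem}

\begin{proof}
By Corollary \ref{cor-two} with $c=0$, two $b$-rays in $U$ with a common point agree wherever both are defined.
This gives injectivity and, with Lemma \ref{lem-rays}, the second assertion.

Let $y\in U$, $R=b(y)$, $0<t<R$ and $A=\Omega_{[0,R]}$.
By Lemma \ref{lem-push} and Proposition \ref{prop-basic}(1), $A^t$ is a closed subset of $\Omega_{[t,R+t]}$ of full measure.
As $m$ has full support, $A^t$ contains the open set $\Omega_{(t,R+t)}$, and hence $y$.
So $y$ lies on a $b$-ray with domain $[R-t,\infty)$.
As $t\uparrow R$, these rays fit together to form an element of $Z$.
\end{proof}

\begin{prop}\label{prop-dist}
For $\sigma,\tau\in Z$, the distance $d(\sigma_s,\tau_s)$ is constant for large $s$, and its eventual value $d'(\sigma,\tau)$ is a distance on $Z$.
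For all $s,r>0$,
\begin{equation}\label{dist}
\min\{d(\sigma_s,\tau_r),\,s+r\}=\min\Bigl\{\sqrt{d'(\sigma,\tau)^2+(s-r)^2},\,s+r\Bigr\}.
\end{equation}
The map $\Phi$ is a locally isometric homeomorphism, and it preserves distances on $Z\times(\frac12\diam Z,\infty)$.
The space $(Z,d')$ is compact and geodesic.
\end{prop}

\begin{proof}
The inequality $d(\sigma_s,\tau_r)<s+r$ is equivalent to $Q(\sigma_s,\tau_r)<4sr$.
So Corollary \ref{cor-two} shows that
\begin{equation}\label{parallel}
d(\sigma_s,\tau_r)<s+r\quad\Longrightarrow\quad d(\sigma_t,\tau_t)^2=Q(\sigma_s,\tau_r)\ \text{ for all large }t.
\end{equation}
Call $\sigma$ and $\tau$ equivalent if $d(\sigma_t,\tau_t)$ stays bounded as $t\to\infty$.
By \eqref{parallel} and Lemma \ref{lem-bij}, the rays of each equivalence class fill an open set, and these sets partition $U$.
Since $U$ is connected, there is only one class.
Thus any $\sigma,\tau\in Z$ satisfy $d(\sigma_s,\tau_s)<2s$ for large $s$, and $d'$ is well defined by \eqref{parallel}.
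It is a distance because $d$ is one and $\Phi$ is injective.

If the left hand side of \eqref{dist} is less than $s+r$, then \eqref{dist} follows from \eqref{parallel}.
If the right hand side is less than $s+r$, then $d'(\sigma,\tau)^2<4sr$, and \eqref{dist} follows from Corollary \ref{cor-two} with $c=d'(\sigma,\tau)^2$.
Otherwise both sides equal $s+r$.

By \eqref{dist}, $\Phi$ maps the ball of radius $s/2$ around $(\sigma,s)$ onto $B_{\sigma_s}(s/2)$.
It does so isometrically, since any two points of this ball have distance less than $s$ and heights greater than $s/2$.
So $\Phi$ is a locally isometric homeomorphism, and $Z$ is homeomorphic to the compact set $b^{-1}(1)$.
If $s,r>\frac12\diam Z$, then $d'(\sigma,\tau)^2<4sr$ for all $\sigma,\tau$, and \eqref{dist} says that $d(\sigma_s,\tau_r)$ equals the product distance.
Finally, for $s>\diam Z$, a geodesic from $\sigma_s$ to $\tau_s$ has length $d'(\sigma,\tau)<s$ and so stays in $U$.
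Its projection to $Z$ is no longer, and is therefore a geodesic from $\sigma$ to $\tau$.
\end{proof}

\begin{prop}\label{prop-meas}
Let $m'(A)=m(\Phi(A\times[1,2]))$ for Borel $A\subset Z$.
Then $\Phi_*(m'\otimes\mathcal{L}^1)=m|_U$.
In particular, $m'$ has full support and total mass $V_0=m(\Omega_{[0,1]})$.
\end{prop}

\begin{proof}
Let $\mu=(\Phi^{-1})_*(m|_U)$, let $I\subset(0,\infty)$ be a compact interval, and let $t\geq0$.
For compact $A\subset Z$, Lemma \ref{lem-bij} gives $\Phi(A\times I)^t=\Phi(A\times(I+t))$.
Hence $\mu(A\times I)\leq\mu(A\times(I+t))$ by Lemma \ref{lem-push}.
By inner regularity this holds for all Borel $A$.
Adding the inequalities for $A$ and $Z\setminus A$ gives $V_0|I|$ on both sides, so both are equalities.
Thus the locally finite measure $\mu(A\times\cdot)$ on $(0,\infty)$ is translation invariant, and it equals $m'(A)\mathcal{L}^1$.
\end{proof}

\subsection{Conclusion}\label{sec-end}

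\begin{proof}[Proof of Theorem \ref{thmB}]
By Propositions \ref{prop-basic}, \ref{prop-dist} and \ref{prop-meas}, it remains to identify $X$ in case (1) and to prove the curvature and dimension bounds in case (2).

(1) Suppose $Z$ is a point. We argue as in \cite{H16}.
Let $x_1\neq x_2$ satisfy $b(x_1)=b(x_2)$; this value is at most $0$.
A $b$-ray from either point passes through all of $U$, so $d(x_1,\cdot)=d(x_2,\cdot)$ on $U$.
Hence all couplings of $V_0^{-1}m|_{\Omega_{[1,2]}}$ and $\frac12(\delta_{x_1}+\delta_{x_2})$ have the same cost.
The product coupling is then optimal but not induced by a map, contrary to Theorem \ref{GRS}.
So $b$ is injective, and $X$ coincides with a $b$-ray starting at the minimum point of $b$.

(2) Suppose $Z$ is not a point.
Fix $L>\frac12\diam Z$ and regard $Z\times[L,\infty)$ as a subspace of $X$.
It contains a Euclidean square, as $Z$ is geodesic.
So for some $c,c'>0$ and every $n$, a fixed bounded set contains $n^2$ disjoint balls of radius $c/n$, each of measure at least $c'n^{-N}$ by \eqref{BG}.
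Hence $N\geq2$.

A Lipschitz function $f$ on $Z$ lifts to the locally Lipschitz function $\tilde f(\sigma_s)=f(\sigma)$ on $U$, and $\lip(\tilde f)(\sigma_s)=\lip(f)(\sigma)$.
The parallelogram law holds $m$-a.e.\ for $\lip(\tilde f)=|\nabla\tilde f|$.
Integrating over $\Omega_{[1,2]}$, we see that $f\mapsto\int\lip(f)^2dm'$ is a quadratic form.
Its relaxation is then also quadratic, so $Z$ is infinitesimally Hilbertian.

The dimension reduction follows \cite{Gig13}.
Let $\mu_0,\mu_1\ll m'$ be probability measures on $Z$, and let $\pi$ be an optimal geodesic plan between them, with marginals $\mu_t$.
For $\ell_0,\ell_1>0$ put $\ell_t=(1-t)\ell_0+t\ell_1$.
Consider the geodesics $t\mapsto(\eta_t,L+\theta\ell_t)$ of $X$, where $(\eta,\theta)$ has law $\pi\otimes\mathcal{L}^1|_{[0,1]}$.
They form an optimal geodesic plan, because the cost is the sum of the costs in the two factors and the plan is optimal in each.
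Its marginal at time $t$ is $\mu_t\otimes\ell_t^{-1}\mathcal{L}^1|_{[L,L+\ell_t]}$.
Fix $t\in[0,1]$.
By Theorem \ref{GRS}, $\mu_t=\rho_tm'$ and
\[
\Bigl(\frac{\ell_t}{\rho_t(\eta_t)}\Bigr)^{\frac1N}\geq(1-t)\Bigl(\frac{\ell_0}{\rho_0(\eta_0)}\Bigr)^{\frac1N}+t\Bigl(\frac{\ell_1}{\rho_1(\eta_1)}\Bigr)^{\frac1N}
\]
for $\pi$-a.e.\ $\eta$.
Outside one $\pi$-negligible set this holds for all rational $\ell_0,\ell_1>0$, and hence for all real $\ell_0,\ell_1>0$.
Choosing $\ell_i=\rho_i(\eta_i)^{-1/(N-1)}$ makes the right hand side equal to $\ell_t$, and we obtain
\[
\rho_t(\eta_t)^{-\frac1{N-1}}\geq(1-t)\rho_0(\eta_0)^{-\frac1{N-1}}+t\rho_1(\eta_1)^{-\frac1{N-1}}.
\]
By concavity of $\xi\mapsto\xi^{(N-1)/N'}$, the same holds with any $N'\geq N-1$ in place of $N-1$.
Integrating with respect to $\pi$ gives the $\CD(0,N-1)$ condition.
Thus $(Z,d',m')$ is an $\RCD(0,N-1)$ space.
\end{proof}

\end{document}
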